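\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\title{Universal Dynamics of Scalar Fractional\\ Reaction--Diffusion Equations on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

A scalar parabolic equation in one space variable has an infinite-dimensional phase space, yet in the long run it behaves like an ordinary differential equation in the plane. On the circle this is the Poincar\'e--Bendixson theorem of Fiedler and Mallet-Paret, which excludes chaos for every autonomous nonlinearity. Its proof breaks down when the Laplacian is replaced by the fractional Laplacian. To our knowledge, it has remained open whether the theorem itself survives.

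We show that it does not, and that the dynamics becomes arbitrary: \emph{every vector field, in any number of variables, is the restriction of a one-dimensional scalar fractional equation to an invariant manifold, up to a small error}. This holds for every order $s\in(0,1)$, and also when an arbitrarily small fractional term is added to the classical Laplacian. A quadratic reaction and an arbitrarily small linear drift are enough.

Two auxiliary facts may be of independent interest:
\begin{itemize}
\item fractional Hill operators have eigenvalues of arbitrary multiplicity, whereas the classical multiplicity is at most two;
\item the corresponding eigenfunctions can be made to satisfy no homogeneous polynomial relation up to any given degree.
\end{itemize}

\section{Introduction: how complicated can diffusion on a circle be?}

Two examples explain the question. They are not used in the proofs. Throughout, $\T:=\R/2\pi\mathbb{Z}$.

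\begin{example}[Classical diffusion and the number of zeros]\label{ex:classical}
Consider
\begin{equation}\label{classical}
u_t=u_{xx}+f(x,u,u_x),\qquad x\in\T,
\end{equation}
with $f$ smooth. The number of zeros of the difference of two solutions cannot increase in time \cite{A88}. From this, Fiedler and Mallet-Paret \cite{FMP} deduced that the $\omega$-limit set of a precompact orbit either contains an equilibrium or is a single periodic orbit. We refer to \cite{JR} for a survey of the resulting analogy between \eqref{classical} and planar flows.
\end{example}

\begin{example}[Jumps create zeros]
Let $v_t+(-\Delta)^sv=0$. Suppose that the initial datum vanishes on an interval lying between two small positive humps, and has a large negative hump elsewhere. Then $v_t<0$ on that interval at time zero, so new sign changes appear at once. The comparison principle still holds, but the number of zeros is no longer monotone.
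\end{example}

The loss of a method does not by itself produce complicated solutions. Indeed, parts of Sturm's theory do survive for the fractional Laplacian. For instance, radial eigenvalues are simple when the potential is radial and nondecreasing \cite{FLS}. Our aim is to decide which dynamics can occur.

\section{Main results}\label{sec:main}

Fix $s\in(0,1)$ and $a\ge0$. For $2\pi$-periodic functions, set
\[
\cL u:=-a\,u_{xx}+(-\Delta)^su,\qquad
(-\Delta)^su(x):=\mathrm{P.V.}\int_\R\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy .
\]
The usual normalizing constant can be absorbed into $a$ and the unit of time. We study
\begin{equation}\label{PDE}
u_t+\cL u=b(x)\,u_x+g_0(x)+g_1(x)\,u+g_2(x)\,u^2,\qquad x\in\T.
\end{equation}

Let $B_R$ be the \emph{closed} ball of radius $R$ centered at the origin of $\R^m$, and let $k\ge2$. We say that \eqref{PDE} \emph{realizes} a vector field $Y\in C^k(B_R,\R^m)$ if there are $\tau>0$ and a $C^k$ embedding $U:B_R\to C^k(\T)$ such that
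\begin{equation}\label{realize}
\tau\,DU(z)Y(z)+\cL U(z)=b\,\partial_xU(z)+g_0+g_1U(z)+g_2U(z)^2
\qquad\text{for all }z\in B_R.
\end{equation}
In this case $u(t):=U(z(\tau t))$ is a classical solution of \eqref{PDE} for every integral curve $z(t)$ of $Y$.

\begin{theorem}\label{main}
Let $s\in(0,1)$, $a\ge0$, $m\ge1$ and $k\ge2$. Given $X\in C^k(B_1,\R^m)$ and $\delta>0$, there exist $b,g_0,g_1,g_2\in C^\infty(\T)$, with
\begin{equation}\label{smallb}
b>0\qquad\text{and}\qquad\|b\|_{C^k(\T)}<\delta,
\end{equation}
such that \eqref{PDE} realizes a vector field $Y$ satisfying
\[
\|Y-X\|_{C^k(B_1)}<\delta .
\]
Moreover, the embedding can be chosen so that $0<U(z)<1$ on $\T$ for all $z\in B_1$.
\end{theorem}

In particular, \eqref{PDE} can have $\omega$-limit sets of arbitrarily large dimension which contain no equilibrium and infinitely many periodic orbits, see Corollary~\ref{chaos}. Hence the Poincar\'e--Bendixson theorem fails. Taking $a$ large and rescaling time, we see that it fails for the diffusion $\partial_x^2-\kappa(-\Delta)^s$ for every $\kappa>0$.

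Neither the fractional term nor the drift can be removed. Without the first, Example~\ref{ex:classical} applies. If $b=0$, then \eqref{PDE} is a gradient flow and has no nonconstant periodic orbit. We also stress what is not claimed. The theorem realizes a dense set of vector fields, the manifolds need not attract nearby solutions, and the coefficients depend on $x$.

The main step is the following linear statement.

\begin{theorem}\label{spectral}
For all $n\ge1$ and $d\ge2$ there is $V\in C^\infty(\T)$ such that $\ker(\cL+V)$ has dimension $n$ and has the following property. If $\Phi=(\phi_1,\dots,\phi_n)$ is a basis of this kernel, then no nonzero homogeneous polynomial of degree at most $d$ vanishes on $\Phi(\T)$.
\end{theorem}

For classical scalar equations, results like Theorem~\ref{main} require at least two space variables. They are due to Pol\'a\v cik \cite{P95}; see also Prizzi and Rybakowski \cite{PR}. In one variable, Fiedler and Pol\'a\v cik \cite{FP} produced complicated dynamics by adding an integral term whose weights are designed for the purpose. In Theorem~\ref{main}, by contrast, the nonlocal operator is fixed in advance, is translation invariant, and obeys the maximum principle. The closest result to Theorem~\ref{spectral} that we know is due to Andrews and Chen \cite{AC}. By reduction to a finite matrix, they showed that the second eigenfunction of a one-dimensional fractional Schr\"odinger operator can have more than one zero.

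Several tools below are borrowed. Realizing vector fields on the center manifold of a degenerate linear operator is Pol\'a\v cik's method \cite{P95}. The use of fast variables to reach general fields from quadratic ones is a known device, see Vakulenko \cite{V00}. Transplanting a multiple eigenvalue from a matrix to an operator, under Arnold's transversality condition, follows Colin de Verdi\`ere \cite{CdV}. The duality argument of Section~\ref{sec:span} is the one used to prescribe the derivatives of solutions of fractional equations in \cite{DSV,CDV}.

The new difficulty is that only the \emph{diagonal} of the matrix is at our disposal, since the other entries are values of the fractional kernel. We overcome it by arranging points in clusters, each of which resonates like a prescribed multipole. The multipoles are then chosen so that they do not interact.

Section~\ref{sec:span} provides these multipoles, and Section~\ref{sec:mult} proves Theorem~\ref{spectral}. Section~\ref{sec:proof} proves Theorem~\ref{main}, first for quadratic fields, then for polynomial ones, and finally in general. The appendix gives the dynamical consequences.

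\section{A span result for the fractional kernel}\label{sec:span}

Set
\[
p:=1+2s>1\qquad\text{and}\qquad K(x):=\sum_{j\in\mathbb{Z}}|x+2\pi j|^{-p}.
\]
The function $K$ is even, positive and real analytic on $\T\setminus\{0\}$. Also, $0\le K(x)-|x|^{-p}\le C$ for $0<|x|\le\pi$. The quadratic form of $\cL$ is
\[
\cE(v):=a\int_\T|v'|^2+\frac12\iint_{\T\times\T}K(x-y)\,|v(x)-v(y)|^2\,dx\,dy .
\]
Its domain $\cH$ is $H^s(\T)$ if $a=0$, and $H^1(\T)$ if $a>0$. The symbol of $\cL$ is $a\xi^2+c_s|\xi|^{2s}$, with $c_s>0$. Hence, for smooth $V$, the operator $\cL+V$ is self-adjoint and bounded below, with compact resolvent and smooth eigenfunctions.

If $w$ is a distribution on $\T$, then $K*w(x):=\langle w,K(x-\cdot)\rangle$ is defined and real analytic outside the support of $w$. We recall the classical antilocality property, which goes back to M.~Riesz, in the form needed here.

\begin{lemma}\label{antilocal}
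Let $w$ be a distribution on $\T$ which vanishes near a point $y_0$. If $K*w$ vanishes to infinite order at $y_0$, then $w=0$.
\end{lemma}

\begin{proof}
We may take $y_0=0$. By analyticity, $K*w$ vanishes near $0$. After mollification, we may therefore assume that $w$ is smooth. Viewing $w$ as a periodic function on $\R$, we have, for small $x$,
\[
0=K*w(x)=\int_\R\frac{w(y)}{|y|^p}\Big(1-\frac xy\Big)^{-p}dy
=\sum_{j\ge0}\frac{p(p+1)\cdots(p+j-1)}{j!}\,x^j\int_\R\frac{w(y)}{|y|^p}\,y^{-j}\,dy .
\]
Thus the image of the finite measure $w(y)|y|^{-p}dy$ under $y\mapsto1/y$ has compact support, and all its moments vanish. By the Weierstrass theorem, it is zero.
\end{proof}

\begin{corollary}\label{span}
Let $w_1,\dots,w_N$ be linearly independent distributions which vanish near $y_0$. For every $c\in\R^N$ there is a distribution $T$ supported in $\{y_0\}$ such that $\langle w_j,K*T\rangle=c_j$ for all $j$.
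\end{corollary}

\begin{proof}
Otherwise, some nontrivial combination $w$ of the $w_j$ satisfies $0=\langle w,K*T\rangle=\langle T,K*w\rangle$ for every such $T$. Then $K*w$ vanishes to infinite order at $y_0$, contradicting Lemma~\ref{antilocal}.
\end{proof}

\section{Eigenvalues of large multiplicity for fractional Hill operators}\label{sec:mult}

We call a subset of $\R^n$ \emph{$d$-free} if no nonzero homogeneous polynomial of degree $d$ vanishes on it. For such a polynomial $Q$ we have $Q(\partial_z)(P\cdot z)^d=d!\,Q(P)$. Hence a set is $d$-free exactly when the powers $(P\cdot z)^d$, with $P$ in the set, span the homogeneous polynomials of degree $d$.

A $d$-free set is $j$-free for all $j\le d$. In particular, if $d\ge2$, the matrices $P\otimes P$ span the symmetric matrices. Finite $d$-free sets exist. For them, freeness is a maximal rank condition, so it is preserved by small perturbations, by invertible linear maps, and by multiplying each point by a nonzero number.

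We will use the following observation twice.

\begin{lemma}\label{brouwer}
Let $\Theta$ be a $C^1$ map between finite-dimensional spaces, with $\Theta(\sigma^0)=0$ and $D\Theta(\sigma^0)$ onto. If continuous maps $\Theta_\e$ converge to $\Theta$ uniformly near $\sigma^0$ as $\e\to0$, then for small $\e$ they have zeros $\sigma_\e\to\sigma^0$.
\end{lemma}

\begin{proof}
Let $\iota$ be a continuous local right inverse of $\Theta$, with $\iota(0)=\sigma^0$. For small $\e$, the map $y\mapsto y-\Theta_\e(\iota(y))$ sends the closed ball of radius $\sup|\Theta_\e-\Theta|$ into itself. Brouwer's theorem gives a fixed point.
\end{proof}

\subsection{A cluster with a simple resonance}

Given distinct real numbers $\xi_1,\dots,\xi_m$, let
\[
\alpha_j:=\prod_{l\ne j}(\xi_j-\xi_l)^{-1}.
\]
These are the weights of the divided difference $[\xi_1,\dots,\xi_m]F=\sum_j\alpha_jF(\xi_j)$. Therefore
\begin{equation}\label{moments}
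\sum_j\alpha_j\xi_j^l=0\quad\text{for }0\le l<m-1,\qquad\text{and}\qquad\sum_j\alpha_j\xi_j^{m-1}=1 .
\end{equation}
Let $M$ be the symmetric matrix with $M_{jl}:=-|\xi_j-\xi_l|^{-p}$ for $j\ne l$, whose diagonal is determined by the condition $M\alpha=0$.

\begin{lemma}\label{cluster}
For every $m\ge1$, the numbers $\xi_j$ can be chosen so that $(M_{jl})_{2\le j,l\le m}$ is invertible.
\end{lemma}

\begin{proof}
There is nothing to prove if $m=1$. Otherwise we take $\xi_j:=R^j$ and let $R\to\infty$. Fix $j\ge2$ and set $\zeta_l:=R^{l-j}$. The ratios $\alpha_l/\alpha_j$ are invariant under dilation of the nodes, and
\begin{equation}\label{diag}
\xi_j^pM_{jj}=\sum_{l\ne j}\frac{\alpha_l}{\alpha_j}\,|1-\zeta_l|^{-p}.
\end{equation}
For $l>j$, the quantity $|\alpha_l/\alpha_j|=\prod_{i\ne j,l}|1-\zeta_i|/|\zeta_l-\zeta_i|$ stays bounded, while $\zeta_l\to\infty$. These terms of \eqref{diag} therefore tend to zero.

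The terms with $l<j$ add up to
\[
-\prod_{i<j}(1-\zeta_i)\;[\zeta_1,\dots,\zeta_{j-1}]F_R,
\qquad\text{where}\qquad
F_R(t):=(1-t)^{-p-1}\prod_{i>j}\frac{1-\zeta_i}{t-\zeta_i}.
\]
Here $\zeta_1,\dots,\zeta_{j-1}\to0$, and $F_R\to(1-t)^{-p-1}$ uniformly on the complex disc $|t|\le1/2$. So the divided difference tends to the Taylor coefficient of order $j-2$ of this limit, and
\[
\xi_j^pM_{jj}\longrightarrow-\binom{p+j-2}{j-2}\ne0 .
\]
On the other hand, $\xi_j^{p/2}M_{jl}\,\xi_l^{p/2}=O(R^{-p/2})$ for $j\neq l$. Thus $(\xi_j^{p/2}M_{jl}\,\xi_l^{p/2})_{j,l\ge2}$ converges to an invertible diagonal matrix.
\end{proof}

\subsection{A discrete version of Theorem \ref{spectral}}

\begin{proposition}\label{discrete}
Let $n\ge1$ and $d\ge2$. There exist a finite set $\cX\subset\T$ and a symmetric matrix $H=(H_{\mu\nu})_{\mu,\nu\in\cX}$, with
\begin{equation}\label{offdiag}
H_{\mu\nu}=-K(\mu-\nu)\qquad\text{for }\mu\ne\nu,
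\end{equation}
such that $\ker H$ has a basis $Z^1,\dots,Z^n$ for which the vectors $Z(\mu):=(Z^1_\mu,\dots,Z^n_\mu)$, $\mu\in\cX$, form a $d$-free set.
\end{proposition}

\begin{proof}
\emph{Step 1: multipoles which do not interact.}
Take a finite $d$-free subset of $\R^n$ and list each of its elements twice, obtaining $P_1,\dots,P_N$. Give the two copies opposite signs $\sigma_r^0=\pm1$, so that
\begin{equation}\label{cancel}
\sum_r\sigma_r^0\,P_r\otimes P_r=0 .
\end{equation}
Choose distinct points $y_1,\dots,y_n,t_1,\dots,t_N\in\T$. By Corollary~\ref{span}, we can select successively distributions $T_i$ supported in $\{y_i\}$ such that
\begin{equation}\label{multipoles}
K*T_i(t_r)=P_{r,i}\quad\text{for all }r,\qquad
\langle T_j,K*T_i\rangle=0\quad\text{for }j<i .
\end{equation}
Indeed, the $P_r$ span $\R^n$, so each $T_j$ already constructed is nonzero. The Dirac masses at the $t_r$ and the $T_j$ with $j<i$ are then linearly independent. By symmetry, the second identity in \eqref{multipoles} holds for all $j\ne i$. We write
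\[
\langle T_i,F\rangle=\sum_{l=0}^{m_i-1}c_{il}\,\frac{F^{(l)}(y_i)}{l!},\qquad c_{i,m_i-1}\ne0 .
\]

\emph{Step 2: replacing each multipole by a cluster.}
For each $i$, take $\xi_j$, $\alpha$ and $M$ from Lemma~\ref{cluster} with $m:=m_i$. For small $\e>0$, the $i$-th cluster consists of the points $x_{ij}:=y_i+\e\xi_j$. Define $v^i\in\R^{m_i}$ by the Vandermonde system
\[
\sum_jv^i_j\,(\e\xi_j)^l=c_{il},\qquad 0\le l<m_i .
\]
By \eqref{moments}, as $\e\to0$,
\begin{equation}\label{vlimit}
\e^{m_i-1}v^i\longrightarrow c_{i,m_i-1}\,\alpha .
\end{equation}
Hence all entries of $v^i$ are nonzero for small $\e$. Moreover, Taylor's formula gives
\begin{equation}\label{quadrature}
\sum_jv^i_j\,F(x_{ij})=\langle T_i,F\rangle+O(\e),
\end{equation}
uniformly for $F$ bounded in $C^{m_i}$ near $y_i$.

Let $\cX$ consist of the clusters and the points $t_r$, and extend each $v^i$ by zero to $\cX$. We define $H$ off the diagonal by \eqref{offdiag}. On the $i$-th cluster we choose the diagonal entries so that
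\begin{equation}\label{own}
(Hv^i)_\mu=0\qquad\text{for every $\mu$ in the $i$-th cluster}.
\end{equation}
By \eqref{vlimit}, the block of $\e^pH$ corresponding to this cluster converges to $M$. At the remaining points we set
\[
H_{t_rt_r}:=\frac1{\sqrt\e\,\sigma_r},
\]
where $\sigma\in\R^N$ is a parameter with $|\sigma-\sigma^0|\le1/2$. All estimates below are uniform in $\sigma$.

\emph{Step 3: the Schur complement.}
Let $\cX'$ be obtained from $\cX$ by removing the first point of each cluster. The vectors $v^1,\dots,v^n$ and the coordinate vectors $e_\mu$, $\mu\in\cX'$, form a basis of $\R^\cX$. In this basis, the quadratic form of $H$ has the block matrix
\[
\begin{pmatrix}A&D^T\\ D&E\end{pmatrix},\qquad
A_{ij}:=v^i\cdot Hv^j,\qquad D_{\mu i}:=(Hv^i)_\mu,\qquad E:=(H_{\mu\nu})_{\mu,\nu\in\cX'} .
\]
By \eqref{own}, $A_{ii}=0$. For $i\ne j$, two applications of \eqref{quadrature}, together with \eqref{multipoles}, give $A_{ij}=O(\e)$. The same formulas show that $D=O(1)$ and $D_{t_ri}=-P_{r,i}+O(\e)$.

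Next, $E=E_0+O(1)$, where $E_0$ is block diagonal and retains only the blocks of the clusters and the entries $H_{t_rt_r}$. By Lemma~\ref{cluster}, the blocks of the clusters in $E_0$ have inverses of size $O(\e^p)$. Thus $E_0^{-1}=O(\sqrt\e)$, the matrix $E$ is invertible, and, since $p>1$,
\begin{equation}\label{Einv}
E^{-1}=E_0^{-1}+O(\e)=\sqrt\e\,\sum_r\sigma_r\,e_{t_r}\otimes e_{t_r}+O(\e).
\end{equation}
Consequently,
\[
\e^{-1/2}\big(A-D^TE^{-1}D\big)=-\sum_r\sigma_r\,P_r\otimes P_r+O(\sqrt\e).
\]
The leading term is a linear map of $\sigma$ onto the symmetric matrices, and it vanishes at $\sigma^0$ by \eqref{cancel}. Lemma~\ref{brouwer} therefore provides, for small $\e$, a value of $\sigma$ for which $A=D^TE^{-1}D$.

For this value, $\ker H$ has dimension $n$, with basis $Z^i:=v^i-E^{-1}De_i$. By \eqref{Einv},
\[
Z(t_r)=\sqrt\e\,\sigma_r\big(P_r+O(\sqrt\e)\big).
\]
These vectors form a $d$-free set when $\e$ is small.
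\end{proof}

\subsection{From matrices to potentials, and proof of Theorem \ref{spectral}}

Fix $\cX$, $H$ and $Z$ as in Proposition~\ref{discrete}. For small $\eta>0$ and $\mu\in\cX$, let $\beta_\mu$ be a smooth probability density supported in $[\mu-\eta,\mu+\eta]$. Given $h\in\R^\cX$ with $|h|\le1$, set $H_h:=H+\operatorname{diag}(h)$ and $q_\mu:=h_\mu+\sum_\nu H_{\mu\nu}$. Then
\begin{equation}\label{Hform}
z\cdot H_hz=\frac12\sum_{\mu\ne\nu}K(\mu-\nu)\,(z_\mu-z_\nu)^2+\sum_\mu q_\mu z_\mu^2 .
\end{equation}
We define the smooth functions
\[
\Psi:=\eta+\sum_\mu\beta_\mu,\qquad
V:=-\frac{\cL\Psi}{\Psi}+\frac1{\Psi^2}\sum_\mu q_\mu\beta_\mu ,
\]
and we will show that $V$ has the required properties for suitable $\eta$ and $h$.

Let $Q(\rho):=\cE(\Psi\rho)+\int V\Psi^2\rho^2$ for $\rho\in\cH$. Expanding the squares gives the ground state representation (compare \cite{FS})
\begin{equation}\label{ground}
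\begin{split}
Q(\rho)&=Q_0(\rho)+\sum_\mu q_\mu\int\beta_\mu\rho^2,\qquad\text{where}\\
Q_0(\rho)&:=a\int\Psi^2|\rho'|^2+\frac12\iint K(x-y)\,\Psi(x)\Psi(y)\,|\rho(x)-\rho(y)|^2\,dx\,dy .
\end{split}
\end{equation}
To $\rho$ we associate its averages and its total variance,
\[
z_\mu:=\int\beta_\mu\rho,\qquad\operatorname{Var}(\rho):=\sum_\mu\int\beta_\mu\,(\rho-z_\mu)^2 .
\]
In what follows, $C$ does not depend on $\eta$ or $h$.

In \eqref{ground} we use $\Psi(x)\Psi(y)\ge\sum_{\mu,\nu}\beta_\mu(x)\beta_\nu(y)$. The terms with $\mu=\nu$ contribute at least $(2\eta)^{-p}\operatorname{Var}(\rho)$ to $Q_0$. For $\mu\ne\nu$ we use $K(x-y)\ge K(\mu-\nu)-C\eta>0$ and Jensen's inequality. In view of \eqref{Hform}, we obtain
\begin{equation}\label{lower}
Q(\rho)\ge z\cdot H_hz-C\eta|z|^2+\big((2\eta)^{-p}-C\big)\operatorname{Var}(\rho).
\end{equation}
On the subspace $\cH_0\subset\cH$ where $z=0$, the bound $Q_0\ge(2\eta)^{-p}\operatorname{Var}$ also gives $Q\ge Q_0/2\ge\eta^2\cE/2$ for small $\eta$. Since $\cH_0$ is closed and contains no nonzero constant, $Q$ is coercive on it.

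Hence, for each $z\in\R^\cX$, there is a unique minimizer $\rho_z$ of $Q$ among the functions with averages $z$. It depends linearly on $z$, and $Q(\rho_z)=z\cdot S_\eta(h)z$ for a symmetric matrix $S_\eta(h)$ which is continuous in $h$. The space $\cH$ is the $Q$-orthogonal direct sum of $\cH_0$ and $\{\rho_z:z\in\R^\cX\}$. Therefore
\begin{equation}\label{kernel}
\ker(\cL+V)=\{\Psi\rho_z:\ z\in\ker S_\eta(h)\}.
\end{equation}

For an upper bound, fix smooth functions $\chi_\mu$, independent of $\eta$, equal to $1$ near $\mu$ and to $0$ near the other points of $\cX$. We test with $\rho:=\sum_\mu z_\mu\chi_\mu$, which is constant on the support of each $\beta_\mu$. The first term of $Q_0(\rho)$ is $O(\eta^2|z|^2)$. The part of the double integral which involves the constant $\eta$ in $\Psi$ is $O(\eta|z|^2)$, because $\int K(x-y)|\rho(x)-\rho(y)|^2dy\le C|z|^2$ for all $x$. Thus $Q(\rho_z)\le z\cdot H_hz+C\eta|z|^2$. Together with \eqref{lower}, this yields
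\begin{equation}\label{close}
|S_\eta(h)-H_h|\le C\eta\qquad\text{and}\qquad\operatorname{Var}(\rho_z)\le C\eta^{1+p}|z|^2 .
\end{equation}

We now choose $h$. Write a symmetric matrix $S$ close to $H$ in blocks with respect to $\ker H\oplus(\ker H)^\perp$, and let $\Sigma(S):=S_{00}-S_{01}S_{11}^{-1}S_{10}$. The map $h\mapsto\Sigma(H_h)$ is smooth near $0$ and vanishes at $0$. As a quadratic form in the basis $Z^i$, its differential at $0$ is
\[
h\longmapsto\sum_\mu h_\mu\,Z(\mu)\otimes Z(\mu),
\]
which is onto, by freeness. By \eqref{close} and Lemma~\ref{brouwer}, there are $h_\eta\to0$ such that $\Sigma(S_\eta(h_\eta))=0$. Then $\ker S_\eta(h_\eta)$ has dimension $n$, and it has a basis $z^1,\dots,z^n$ with $z^i\to Z^i$ as $\eta\to0$.

By \eqref{kernel}, the smooth functions $\phi_i:=\Psi\rho_{z^i}$ form a basis of $\ker(\cL+V)$. The second estimate in \eqref{close} shows that, for each $\mu\in\cX$,
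\[
\int\beta_\mu\,\Big|\frac\Phi\Psi-Z(\mu)\Big|^2\longrightarrow0 .
\]
So there are points $x_{\mu,\eta}$ with $\Phi(x_{\mu,\eta})/\Psi(x_{\mu,\eta})\to Z(\mu)$. For small $\eta$, it follows that $\Phi(\T)$ is $d$-free. This property does not depend on the basis, and Theorem~\ref{spectral} is proved.\qed

\section{Proof of the main result}\label{sec:proof}

We call a smooth vector field $X$ on $\R^m$ \emph{attainable} if, for all $R>0$, $k\ge2$ and $\delta>0$, some equation \eqref{PDE} with smooth coefficients satisfying \eqref{smallb} realizes a field $Y$ with $\|Y-X\|_{C^k(B_R)}<\delta$. Attainability is preserved by smooth diffeomorphisms of $\R^m$ and by multiplication of the field by a positive constant. Our goal is to prove that all polynomial fields are attainable.

\subsection{Slow manifolds and elimination of fast variables}

The next lemma is the standard Lyapunov--Perron construction, see for instance \cite{H81}. We include the argument because we need bounds uniform in $\e$, for semigroups which need not be analytic.

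\begin{lemma}\label{slow}
Let $\cB=\cB_+\oplus\cB_-$ be a Banach space, with $\dim\cB_-<\infty$. Let $G=G_+\oplus G_-$ generate a strongly continuous semigroup, and suppose that
\begin{equation}\label{dichotomy}
\|e^{tG_+}\|+\|e^{-tG_-}\|\le C_0\,e^{-\gamma t}\qquad\text{for }t\ge0,
\end{equation}
with $\gamma>0$. Let $k\ge1$, and let $(F_1,F_2):\R^m\times\{\|w\|\le1\}\to\R^m\times\cB$ have $C^{k+1}$ norm at most $C_0$.

Then there are $\e_0,C>0$, depending only on $C_0$, $\gamma$, $k$, $m$ and the splitting of $\cB$, with the following property. For $\e\in(0,\e_0)$ there is $W:\R^m\to\cB$, with $\|W\|_{C^k}\le C\e$, whose graph is invariant for
\begin{equation}\label{system}
\dot z=\e F_1(z,w),\qquad\dot w=Gw+\e F_2(z,w).
\end{equation}
That is, if $\dot z=\e F_1(z,W(z))$, then $w:=W(z)$ is a mild solution of the second equation.
\end{lemma}

\begin{proof}
Let $\Gamma(t):=e^{tG_+}\oplus0$ for $t\ge0$ and $\Gamma(t):=0\oplus(-e^{tG_-})$ for $t<0$. Then $\|\Gamma(t)\|\le Ce^{-\gamma|t|}$. Given $W$ with $\|W\|_{C^{k+1}}\le1$, let $\zeta_t$ be the flow of $\e F_1(z,W(z))$, and set
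\[
\mathcal{T}W(z):=\e\int_\R\Gamma(-t)\,F_2\big(\zeta_t(z),W(\zeta_t(z))\big)\,dt .
\]
By Gronwall's inequality, the derivatives of $\zeta_t$ of orders $1,\dots,k+1$ are bounded by $Ce^{C\e|t|}$. Likewise, the flows associated with $W$ and $\tilde W$ differ by at most $Ce^{C\e|t|}\|W-\tilde W\|_{C^0}$. For small $\e$ it follows that
\[
\|\mathcal{T}W\|_{C^{k+1}}\le C\e\le1,\qquad
\|\mathcal{T}W-\mathcal{T}\tilde W\|_{C^0}\le\tfrac12\|W-\tilde W\|_{C^0}.
\]
The iterates $\mathcal{T}^j0$ converge uniformly, hence also in $C^k$ by interpolation. Their limit $W$ satisfies $W=\mathcal{T}W$. Along a trajectory this reads
\[
W(z(t))=\e\int_\R\Gamma(t-t')\,F_2\big(z(t'),W(z(t'))\big)\,dt',
\]
which implies the variation of constants formula.
\end{proof}

If $F_1$ and $F_2$ are only controlled for $z\in B_{R+1}$, we first multiply them by a fixed cutoff in $z$ which equals $1$ on $B_R$. The conclusion then holds over $B_R$. We do this below without further comment.

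\begin{corollary}\label{eliminate}
Let $\Xi:\R^m\to\R^l$ and $P_0,P_1:\R^{m+l}\to\R^m$ be smooth. Suppose that, for all large $\Lambda$, the field
\begin{equation}\label{fast}
\dot z=P_0(z,y)+\Lambda^{-1}P_1(z,y),\qquad\dot y=-\Lambda\big(y-\Xi(z)\big)
\end{equation}
is attainable. Then $z\mapsto P_0(z,\Xi(z))$ is attainable.
\end{corollary}

\begin{proof}
Fix $R$, $k$ and $\delta$. Set $\e:=1/\Lambda$ and $w:=y-\Xi(z)$, and multiply the field by $\e$. We obtain an attainable field $(\e F_1,\,-w+\e F_2)$, where
\[
F_1(z,w):=(P_0+\e P_1)\big(z,\Xi(z)+w\big),\qquad F_2:=-D\Xi\,F_1 .
\]
Hence some equation satisfying \eqref{smallb} realizes, through an embedding $\tilde U$, a field which is $\e^2$-close to it in $C^{k+1}$ on a ball containing $B_{R+1}\times\{|w|\le1\}$. This field has the form $(\e\tilde F_1,\,-w+\e\tilde F_2)$, with $\|\tilde F_i-F_i\|_{C^{k+1}}\le\e$.

The norms of the $\tilde F_i$ are bounded independently of $\e$. So Lemma~\ref{slow}, with $G:=-\mathrm{Id}$, gives an invariant graph $W$ when $\e$ is small. Through $z\mapsto\tilde U(z,W(z))$, the same equation realizes $\tilde F_1(z,W(z))$. This field differs from $P_0(z,\Xi(z))$ by $O(\e)$ in $C^k(B_R)$.
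\end{proof}

\subsection{Fields which are a gradient plus a rotation}

Let $n$ be even. Take $V$ from Theorem~\ref{spectral} with $d:=3$, set $L:=\cL+V$, and let $\Phi$ be an $L^2$-orthonormal basis of $\ker L$. We first show that a drift can rotate all the directions of this kernel.

\begin{lemma}\label{drift}
There is a positive $b_0\in C^\infty(\T)$ for which the skew-symmetric matrix
\[
\Omega_{ij}:=\frac12\int_\T b_0\,(\phi_i\phi_j'-\phi_j\phi_i')
\]
is invertible.
\end{lemma}

\begin{proof}
We claim that, if $\mathcal{W}\subset\R^n$ is a subspace of codimension at least $2$, then $\Phi(x)$ and $\Phi'(x)$ are linearly independent modulo $\mathcal{W}$ for some $x$.

Suppose not. Take independent vectors $e,\tilde e\perp\mathcal{W}$, and set $\phi:=e\cdot\Phi$ and $\tilde\phi:=\tilde e\cdot\Phi$. Then $\phi\tilde\phi'-\tilde\phi\phi'$ vanishes identically. On an interval where $\phi\ne0$, we get $\tilde\phi=c\phi$ for some constant $c$. The nonzero function $w:=\tilde\phi-c\phi\in\ker L$ vanishes on this interval, and the equation gives $K*w=0$ there. This contradicts Lemma~\ref{antilocal}, and proves the claim.

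Applying the claim $n/2$ times, we find points $x_1,\dots,x_{n/2}$ such that the vectors $\Phi(x_r)$, $\Phi'(x_r)$ form a basis of $\R^n$. If $b_0$ is replaced by the sum of the Dirac masses at these points, then $\Omega$ is congruent to the standard symplectic matrix. It remains to approximate this measure weakly by positive smooth functions.
\end{proof}

\begin{proposition}\label{gradrot}
For every $\lambda>0$ and every polynomial $\cP$ of degree at most $3$ on $\R^n$, the field $\lambda\Omega z+\nabla\cP(z)$ is attainable.
\end{proposition}

\begin{proof}
The linear field $z\mapsto\int b_0\,(\Phi'\cdot z)\,\Phi$ equals $\Omega z$ plus the gradient of a quadratic form. Also, for $c\in C^\infty(\T)$ and $j\in\{0,1,2\}$,
\[
\int c\,(\Phi\cdot z)^j\,\Phi=\frac1{j+1}\,\nabla_z\int c\,(\Phi\cdot z)^{j+1}.
\]
Since $\Phi(\T)$ is $3$-free, the last integral ranges over all homogeneous polynomials of degree $j+1$ as $c$ varies. We can therefore choose $N(u):=c_0+c_1u+c_2u^2$, with $c_j\in C^\infty(\T)$, so that
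\begin{equation}\label{projection}
\int_\T\big(\lambda b_0\,\Phi'\cdot z+N(\Phi\cdot z)\big)\,\Phi=\lambda\Omega z+\nabla\cP(z).
\end{equation}
Fix $R$, $k$ and $\delta$, and consider
\begin{equation}\label{epsPDE}
u_t+Lu=\e\big(\lambda b_0\,u_x+N(u)\big).
\end{equation}
This equation has the form \eqref{PDE}, and it satisfies \eqref{smallb} for small $\e$.

We work in the algebra $H^r(\T)\subset C^k(\T)$, with $r:=k+1$. Let $\Pi_0$, $\Pi_-$ and $\Pi_+$ be the spectral projections of $L$ for the zero, negative and positive eigenvalues. The first two have finite rank and smooth kernels. Set $\cB_\pm:=\Pi_\pm H^r$, and write $u=\Phi\cdot z+w$ with $w\in\cB:=\cB_+\oplus\cB_-$. Then \eqref{epsPDE} takes the form \eqref{system}, with
\begin{gather*}
G_-:=-L|_{\cB_-},\qquad G_+:=\Pi_+(-L+\e\lambda b_0\partial_x)\Pi_+,\qquad
F_1:=\int_\T\big(\lambda b_0u_x+N(u)\big)\,\Phi,\\
F_2:=(\Pi_++\Pi_-)N(u)+\lambda\,\Pi_-(b_0u_x)+\lambda\,\Pi_+\big(b_0\,\partial_x(\Pi_0+\Pi_-)u\big).
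\end{gather*}
In $F_2$, every derivative is composed with a smoothing projection. Hence $F_1$ and $F_2$ are continuous polynomial maps on $\R^n\times\cB$, and they do not depend on $\e$.

We check \eqref{dichotomy}, uniformly for small $\e$. This is clear for $G_-$. The operator $G_+$ differs from $-\cL+\e\lambda b_0\partial_x$ by an operator which is bounded on every Sobolev space, uniformly in $\e\le1$. Let $w\in\cB_+$ be a smooth solution of $\dot w=G_+w$, and let $\lambda_*$ be the least positive eigenvalue of $L$. Integrating the drift term by parts, we find
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2&\le-(\lambda_*-C\e)\,\|w\|_{L^2}^2,\\
\frac12\frac d{dt}\|\partial_x^rw\|_{L^2}^2&\le-\cE(\partial_x^rw)+C\|w\|_{H^r}^2
\le-\|\partial_x^rw\|_{L^2}^2+C'\|w\|_{L^2}^2 .
\end{align*}
The last inequality holds because the symbol of $\cL$ tends to infinity. The same integration by parts, applied to Fourier--Galerkin approximations, shows that $-\cL+\e\lambda b_0\partial_x$ generates a strongly continuous semigroup on every Sobolev space of nonnegative integer order. So does its bounded perturbation $G_+$, which commutes with $\Pi_+$. The two estimates then give \eqref{dichotomy}, by density.

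Lemma~\ref{slow} provides $W$ with $\|W\|_{C^k}\le C\e$. The map $U(z):=\Phi\cdot z+W(z)$ is a $C^k$ embedding, because $\int U(z)\Phi=z$. The mild solutions lying on its image are $C^1$ in time with values in $H^r$, so they solve \eqref{epsPDE} classically. Thus \eqref{realize} holds with $\tau:=\e$ and $Y(z):=F_1(z,W(z))$. By \eqref{projection}, $Y=\lambda\Omega z+\nabla\cP+O(\e)$ in $C^k(B_R)$.
\end{proof}

\subsection{Attainability when $X$ is quadratic}

Let $X$ be a polynomial field of degree at most $2$ on $\R^m$, and take $n:=2m$. After an orthogonal change of the basis $\Phi$, we have coordinates $(z,y)\in\R^m\times\R^m$ in which $\Omega(z,y)=(Ay,-Az)$, with $A$ diagonal and positive. We apply Proposition~\ref{gradrot} with $\lambda:=\Lambda/2$ and
\[
\cP(z,y):=\frac\Lambda2\,z\cdot Ay-\frac\Lambda2\,|y|^2+y\cdot A^{-1}X(z).
\]
This shows that, for every $\Lambda>0$, the field
\[
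\dot z=\Lambda Ay+DX(z)^TA^{-1}y,\qquad\dot y=-\Lambda y+A^{-1}X(z)
\]
is attainable. In the variable $\hat y:=\Lambda Ay$ it becomes
\[
\dot z=\hat y+\Lambda^{-1}DX(z)^TA^{-2}\hat y,\qquad\frac{d\hat y}{dt}=-\Lambda\big(\hat y-X(z)\big).
\]
This is \eqref{fast}, with $P_0(z,\hat y):=\hat y$ and $\Xi:=X$. By Corollary~\ref{eliminate}, $X$ is attainable.

\subsection{Attainability when $X$ is a polynomial}

We argue by induction on the degree, in all dimensions at once. Let $X$ have degree $d\ge3$, and set $\Xi(z):=(z_iz_j)_{i\le j}$. In each monomial of degree $d$, replace one product $z_iz_j$ by a new variable $y_{ij}$. This gives $X(z)=P_0(z,\Xi(z))$, with $P_0$ of degree at most $d-1$. For $P_1:=0$, the field \eqref{fast} has degree at most $d-1$, so it is attainable by the inductive assumption. By Corollary~\ref{eliminate}, so is $X$.

\subsection{Proof of Theorem \ref{main} for a general $X$}

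Polynomials are dense in $C^k(B_1,\R^m)$. Choose one within $\delta/2$ of $X$. Since it is attainable, some equation \eqref{PDE} satisfying \eqref{smallb} realizes a field $Y$ with $\|Y-X\|_{C^k(B_1)}<\delta$.

Finally, $\cL$ and $\partial_x$ annihilate constants. Hence the substitution $u\mapsto\frac12+\theta u$, with $\theta>0$, changes only $g_0$, $g_1$ and $g_2$ in \eqref{PDE}. For small $\theta$, the new embedding satisfies $0<U(z)<1$. This completes the proof.\qed

\appendix
\section{Applications to chaotic dynamics}

We use the persistence theorem for normally hyperbolic manifolds \cite[Theorem~4.1]{HPS} in the following form. Suppose that a closed invariant submanifold of a smooth flow attracts in the normal directions at an exponential rate larger than $r$ times a bound for its tangential rates. Then every field which is sufficiently close in $C^r$ has an invariant manifold, given by an embedding which is $C^r$-close to the inclusion.

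\begin{corollary}[Flows on closed manifolds]\label{closed}
Let $X$ be a smooth vector field on a closed manifold $\mathcal{M}$, and let $k\ge2$. Every $C^k$ neighborhood of $X$ contains a field $Y$ for which there are an equation \eqref{PDE} with smooth coefficients, a number $\tau>0$ and a $C^k$ embedding $U:\mathcal{M}\to C^k(\T)$ such that \eqref{realize} holds on $\mathcal{M}$ and $0<U<1$.
\end{corollary}

\begin{proof}
Embed $\mathcal{M}$ in $B_{1/2}\subset\R^m$, and let $\pi$ be the nearest point projection onto it. Take a smooth field on $B_1$ which equals $X(\pi(z))-\Lambda(z-\pi(z))$ near $\mathcal{M}$. Its tangential rates do not depend on $\Lambda$, while the normal directions contract at rate at least $\Lambda-C$. So the persistence theorem applies with $r:=k+1$ when $\Lambda$ is large. We apply Theorem~\ref{main} to this field, with $k+1$ in place of $k$ and $\delta$ small. We then restrict to the perturbed invariant manifold and pull back to $\mathcal{M}$.
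\end{proof}

\begin{corollary}[Failure of the Poincar\'e--Bendixson theorem]\label{chaos}
Let $s\in(0,1)$, $a\ge0$ and $j\ge3$. Some equation \eqref{PDE} with smooth coefficients has a solution $0<u<1$, defined for all times, whose $\omega$-limit set is a closed $j$-dimensional manifold. This manifold contains no equilibrium, and periodic orbits are dense in it.
\end{corollary}

\begin{proof}
Let $X$ generate the suspension of a hyperbolic automorphism of the $(j-1)$-dimensional torus. This is an Anosov flow with no equilibrium, with a dense forward orbit, and with dense periodic orbits. By Anosov's structural stability theorem \cite{KH}, every $C^1$-close field is orbit equivalent to $X$, and so has the same three properties. The claim follows from Corollary~\ref{closed}.
\end{proof}

\end{document}
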